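\documentclass[11pt]{amsart}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amssymb}
\usepackage{cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Nset}{\mathbb{N}}
\newcommand{\Zset}{\mathbb{Z}}
\newcommand{\Rset}{\mathbb{R}}
\newcommand{\Cset}{\mathbb{C}}
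\newcommand{\hT}{\hat{T}}
\newcommand{\nB}{n_{\mathrm{B}}}
\newcommand{\nC}{n_{\mathrm{C}}}
\newcommand{\ba}{\bar{\alpha}}
\newcommand{\bb}{\bar{\beta}}

\begin{document}

\title[Sharp bounds on the number of Darboux transformations]{Sharp bounds on
the number of Darboux transformations for exceptional orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garc\'ia-Ferrero, G\'omez-Ullate and Milson showed that finitely many Darboux
transformations lead from a classical system to any given system of exceptional
orthogonal polynomials, but gave no bound on their number. We prove that
$2\sqrt d$ transformations are enough, where $d$ is the codimension in the
natural gauge. If the initial Bochner operator is not required to have an
integrable weight, then $\sqrt{4d+1}-1$ are enough. Both bounds are attained.
We deduce the bound conjectured by G\'omez-Ullate, Kamran and Milson: a system
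of codimension $m$, in any gauge, is at most $m$ steps away from a Bochner
operator. A classical orthogonal system can be reached in $m+1$ steps, and in
$m$ steps if $m\geq 21$, while for $m=1$ and $m=2$ the extra step can be
unavoidable.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An exceptional orthogonal polynomial system is an orthogonal basis of a weighted
$\mathrm L^2$ space that consists of polynomial eigenfunctions of a second-order
differential operator, and in which finitely many degrees may be absent. The
number $m$ of absent degrees is called the \emph{codimension}. When $m=0$,
Bochner's theorem \cite{Bochner} leaves only the classical systems of Hermite,
Laguerre and Jacobi.

The systems of codimension one were classified in \cite{GKM09}. Their relation
to Darboux transformations was noticed by Quesne \cite{Quesne}, and Odake and
Sasaki obtained families of every codimension by one-step and multi-step
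transformations \cite{OS09,OS11}. The resulting Wronskian families are indexed
by one partition in the Hermite case \cite{GGM14,Duran14} and by two in the
Laguerre and Jacobi cases \cite{BK,Bonneux}. The following conjecture, posed in
\cite{GKM13}, asserts that Darboux transformations produce everything, and that
few of them are needed.

\begin{conj}[G\'omez-Ullate, Kamran, Milson]\label{conj}
An exceptional orthogonal polynomial system of codimension $m$ is the result of
at most $m$ Darboux transformations of a classical orthogonal polynomial system.
\end{conj}

The case $m\le 2$ was treated in \cite{GKM13}, by connecting each operator of
codimension $m$ with a Bochner operator in at most $m$ steps. The qualitative
part of the conjecture is the main theorem of Garc\'ia-Ferrero, G\'omez-Ullate
and Milson \cite[Theorem 1.2]{GFGM}: some finite number of steps always
suffices. Later work showed that Wronskians indexed by partitions are not the
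whole story, since there are Jacobi families with arbitrarily many continuous
parameters \cite{GFGM21,Duran22}, and a classification of the Jacobi class is
given in \cite{GFGM24}.

The number of steps has been studied within the Wronskian families. Different
chains that lead to the same operator are related by moving the origins of Maya
diagrams \cite{Odake14,Takemura,GGM18b,BK}. In the Hermite case the shortest
chain was determined in \cite{GGM18}, and the Hermite case of the bounds below
follows easily from that formula. The same combinatorics shortens a
two-partition Wronskian, but it does not control the parameters of the initial
operator, and it does not reach the families with continuous parameters. We
know of no earlier bound that applies to all systems.

Two distinctions are needed to state our results. First, a chain may start at an
arbitrary Bochner operator, or it may be required to start at the operator of a
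classical \emph{orthogonal} system, whose Laguerre or Jacobi parameters exceed
$-1$. We write $\nB$ and $\nC$ for the least number of steps in these two
senses, so that $\nB\le\nC$. Second, the codimension depends on the gauge. In
the natural gauge of \cite{GFGM} the weight is a classical weight divided by the
square of a polynomial $\tau$, and the codimension is $d=\deg\tau$. We call $d$
the \emph{natural codimension}. If the zeros of $\tau$ are simple, then no gauge
has smaller codimension; otherwise some gauge does.

Our main result shows that the number of steps grows at most like the square
root of the natural codimension.

\begin{thm}\label{thm:main}
Every exceptional orthogonal polynomial system of natural codimension $d$
satisfies
\[ \nB\le\sqrt{4d+1}-1,\qquad \nC\le 2\sqrt d . \]
The first bound holds for $\nC$ as well, unless the system is of Jacobi type with
$\alpha,\beta\notin\Zset$. Both bounds are sharp: for every $n\ge1$ there is a
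system with $d=\lfloor (n+1)^2/4\rfloor$ and $\nB=n$, and for every $k\ge1$ there
is a system with $d=k^2$ and $\nC=2k$.
\end{thm}

Combined with an estimate for the multiplicities of the zeros of $\tau$, this
decides Conjecture \ref{conj}.

\begin{thm}\label{thm:conj}
Consider an exceptional orthogonal polynomial system of codimension $m$, in any
gauge.
\begin{itemize}
\item[(i)] We always have $\nB\le m$ and $\nC\le m+1$.
\item[(ii)] We have $\nC\le m$ if the system is of Hermite or Laguerre type, or
if $m\ge 21$, or if $m\ge2$ and the zeros of $\tau$ are simple.
\item[(iii)] For $m=1$ and for $m=2$ there are systems of Jacobi type with
$\nC=m+1$.
\end{itemize}
\end{thm}

Thus the conjecture is true for all $m$ in the operator sense in which
\cite{GKM13} proves it for $m\le2$. If the initial system must be orthogonal, it
is false for $m=1,2$ and true for $m\ge21$. Two questions are left open. We do
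not know whether $\nC=m+1$ can occur for $3\le m\le20$, which would require a
Jacobi system with a multiple zero of $\tau$. Nor do we know whether a bound of
order $\sqrt m$ holds in every gauge when $\tau$ has multiple zeros.

The proof is organized as follows. Section \ref{sec:prelim} recalls the structure
theory of \cite{GFGM}, and Section \ref{sec:darboux} reduces the problem to
finding an intertwiner of low order. In Section \ref{sec:count} we obtain one as
an eigenvector of a linear map on a space of differential operators. This device
comes from \cite[Section 6]{GFGM}, which builds on Oblomkov \cite{Oblomkov}.
Operators with a prescribed local image, as used here, are familiar from the
study of ideals of the Weyl algebra and of Calogero--Moser operators
\cite{BW,BC}. What we add is an invariant space, for each order $n$, that is cut
out of about $n^2/4$ parameters by only $d$ conditions.

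This settles everything except the range of one Jacobi parameter. Section
\ref{sec:jacobi} controls that parameter by means of the positivity of the weight
and a rearrangement argument. Section \ref{sec:conj} passes from $d$ to $m$, and
Section \ref{sec:sharp} constructs the extremal systems.

\section{Preliminaries}\label{sec:prelim}

Let $\cP=\Cset[z]$, $\cQ=\Cset(z)$, $D=d/dz$ and $\Nset=\{0,1,2,\dots\}$. We write
$\cP_n$ for the polynomials of degree at most $n$, and $\Diff(\cQ)$ for the
differential operators with rational coefficients. The degree of a rational
function is its order of growth at infinity. The \emph{weight} of
$T=pD^2+qD+r$ is $W=p^{-1}\exp\int q/p$. Operators $T$ and $fTf^{-1}$ with
$0\ne f\in\cQ$ are \emph{gauge equivalent}. We call $T$ \emph{exceptional} if it
has eigenpolynomials of all but finitely many degrees, and a \emph{Bochner
operator} if $p\in\cP_2$, $q\in\cP_1$ and $r\in\Cset$. Numbered references to
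\cite{GFGM} follow its arXiv version.

\begin{definition}[{\cite[Definition 7.4]{GFGM}}]
An \emph{exceptional orthogonal polynomial system} of codimension $m$ is a
sequence of real eigenpolynomials of a real second-order operator $T$, one for
each degree outside a set of $m$ degrees, with the following properties. On some
open interval $I$ the weight $W$ is positive and has finite moments; $pWy$ tends
to zero at the ends of $I$ for all $y\in\cP$; and the sequence spans a dense
subspace of $\mathrm L^2(I,W\,dz)$.
\end{definition}

The operators of Hermite, Laguerre and Jacobi are
\begin{gather*}
D^2-2zD,\qquad \cL_\alpha=zD^2+(\alpha+1-z)D,\\
T_{\alpha,\beta}=(1-z^2)D^2+\bigl(\beta-\alpha-(\alpha+\beta+2)z\bigr)D,
\end{gather*}
with $I=\Rset$, $(0,\infty)$ and $(-1,1)$ respectively. They define classical
orthogonal systems when $\alpha,\beta>-1$. The next statement collects what we
need from \cite{GFGM}; see Theorems 4.15 and 5.3, Lemmas 5.15, 5.26 and 5.27,
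Propositions 5.21 and 7.10, and Remark 7.2 there.

\begin{thm}[Garc\'ia-Ferrero, G\'omez-Ullate, Milson]\label{thm:struct}
Let $T$ be the operator of an exceptional orthogonal polynomial system of
codimension $m$. Up to an affine change of $z$, a constant factor and an additive
constant, $T$ is gauge equivalent to a real operator
\begin{equation}\label{eq:Ttau}
T_\tau=T_0+2p(\log\tau)''+p'(\log\tau)',\qquad
\tau=\prod_{i=1}^N(z-\zeta_i)^{\nu_i(\nu_i+1)/2}.
\end{equation}
Here $T_0$ is one of the three operators above with $\alpha,\beta>-1$, the
$\zeta_i$ are distinct points outside the closure of $I$, and the $\nu_i$ are
positive integers with
\[ \nu:=\nu_1+\dots+\nu_N\le m . \]
For every $\lambda$, all solutions of $T_\tau y=\lambda y$ are meromorphic at the
$\zeta_i$. In the natural gauge $\tau T_\tau\tau^{-1}$ the system has codimension
$d=\deg\tau$. In the reduced gauge, where the polynomials have no common zero, it
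has codimension $\nu$.
\end{thm}

Until Section \ref{sec:sharp} we fix such an operator $T_\tau$. We shall use its
Schr\"odinger form, which is described by the following data:
\[
\begin{array}{l|c|c|c|c|c}
 & z & \mu & U_0 & t & v\\ \hline
\text{Hermite} & x & e^{-x^2/2} & x^2 & x & 1\\[3pt]
\text{Laguerre} & x^2 & x^{\alpha+\frac12}e^{-x^2/2} &
   x^2+\dfrac{\alpha^2-\frac14}{x^2} & x & 1\\[8pt]
\text{Jacobi} & \cos 2x & (\sin x)^{\alpha+\frac12}(\cos x)^{\beta+\frac12} &
   \dfrac{\alpha^2-\frac14}{\sin^2x}+\dfrac{\beta^2-\frac14}{\cos^2x} & \tan x & 1+t^2
\end{array}
\]
In each case $\partial:=d/dx=v\,d/dt$. Up to a constant factor and an additive
constant, $\mu T_\tau\mu^{-1}$ equals
\begin{equation}\label{eq:H}
H=\partial^2-U,\qquad
U=U_0-2\partial^2\log\tau=U_0+\sum_e\nu_e(\nu_e+1)\,\omega(x-e).
\end{equation}
Here $\omega(x)=\sin^{-2}x$ in the Jacobi case and $\omega(x)=x^{-2}$ otherwise.
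The sum is over the points $e$ above the $\zeta_i$, with $\nu_e=\nu_i$, and we
call these points the \emph{primary poles}. They are the points $x_i=\zeta_i$ in
the Hermite case, pairs $\pm x_i$ in the Laguerre case, and pairs $\pm x_i$
modulo $\pi$ in the Jacobi case.

All eigenfunctions of $H$ are meromorphic at a primary pole $e$. By the criterion
of Duistermaat and Gr\"unbaum \cite[Proposition 3.3]{DG}, this means that with
$y=x-e$,
\begin{equation}\label{eq:DG}
U=\nu_e(\nu_e+1)y^{-2}+(\text{an even power series in }y)+O(y^{2\nu_e+1}).
\end{equation}

\section{Rational Darboux transformations}\label{sec:darboux}

\begin{definition}
A \emph{Darboux transformation} replaces $T=BA+\lambda$ by $AB+\lambda$, where
$A,B\in\Diff(\cQ)$ have order one and $\lambda\in\Cset$. We let $\nB$ be the least
length of a chain of Darboux transformations that leads from a Bochner operator
to $T_\tau$, gauge transformations being free. We define $\nC$ in the same way,
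with the Bochner operator required to be that of a classical orthogonal system,
up to a constant factor and an additive constant.
\end{definition}

An \emph{intertwiner from $T$ to $\hT$} is a non-zero $L\in\Diff(\cQ)$ with
$\hT L=LT$. The following is \cite[Theorem 3.10]{GFGM}, which goes back to
\cite{Oblomkov}. We repeat the argument in order to keep track of the length.

\begin{prop}\label{prop:chain}
The least length of a chain from $T$ to $\hT$ equals the least order of an
intertwiner from $T$ to $\hT$.
\end{prop}

\begin{proof}
The product of the operators $A$ along a chain is an intertwiner. Conversely, an
intertwiner of order zero is a gauge transformation, so let $L$ have order
$n\ge1$. Its kernel on germs at a generic point is finite dimensional and
$T$-invariant, and hence contains an eigenfunction $\phi$ of $T$, with eigenvalue
$\lambda$ say. Write $L=L_1(T-\lambda)+R$ with $R$ of order at most one. If $R=0$,
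then $L_1$ is an intertwiner of order $n-2$. Otherwise $R\phi=0$ shows that
$A=D-\phi'/\phi$ has rational coefficients. Then $T-\lambda=BA$ and $L=L_2A$, and
$L_2$ is an intertwiner of order $n-1$ from $AB+\lambda$ to $\hT$. Induction on
$n$ completes the proof.
\end{proof}

\begin{lem}\label{lem:lead}
Let $L$ be an intertwiner from $T$ to $\hT$ with order $n$ and leading coefficient
$\ell$. Then $\hat p=p$, and $\ell^2$ is a constant multiple of $p^nW/\hat W$.
If $p=\pm(1-z^2)$ and $L$ has minimal order, then every intertwiner from $T$ to
$\hT$ is $LF(T)$ for a polynomial $F$.
\end{lem}

\begin{proof}
The coefficients of $D^{n+2}$ and $D^{n+1}$ in $\hT L=LT$ give $\hat p=p$ and
$2p\ell'/\ell=np'+q-\hat q$, which is the first assertion. For a second
intertwiner $L_1$ we get $(\ell_1/\ell)^2=c\,p^{n_1-n}$. Since $p$ is not a square,
$n_1-n$ is even, and subtracting a multiple of $LT^{(n_1-n)/2}$ lowers the order
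of $L_1$. Now use induction on $n_1$.
\end{proof}

Suppose that $p=\pm(1-z^2)$. Let $L^*$ be the formal transpose of $L$ and put
$L^\dagger=W^{-1}L^*\hat W$. Since $W/\hat W$ is rational and both operators are
formally symmetric, $L^\dagger$ is an intertwiner from $\hT$ to $T$. Lemma
\ref{lem:lead}, applied with $\hT=T$, shows that $L^\dagger L$ is a constant
multiple of $\Pi_L(T)$ for a monic polynomial $\Pi_L(X)$ of degree $n$. Directly
from the definition:
\begin{itemize}
\item[(P1)] $\Pi_{L_1L_2}=\Pi_{L_1}\Pi_{L_2}$, and $\Pi_{F(T)}=F^2$ for monic $F$;
\item[(P2)] if $L$ annihilates an eigenfunction of $T$ with eigenvalue $\lambda$,
then $\Pi_L(\lambda)=0$.
\end{itemize}
In particular, if $\Pi_L$ has simple roots, then $L$ has minimal order.

\section{Exceptional operators and invariant spaces of operators}\label{sec:count}

Throughout this section $n$ is an integer, and $\epsilon\in\{0,1\}$ is congruent
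to $n$ modulo $2$. Our goal is the following existence theorem.

\begin{thm}\label{thm:count}
Let $n\ge0$. Suppose that $(n+1)(n+2)/2>d$ in the Hermite case, and that
$\lfloor(n+2)^2/4\rfloor>d$ in the other cases. Then there is an intertwiner of
order at most $n$ from a Bochner operator to $T_\tau$. Up to an additive constant
this Bochner operator is, according to the case,
\[ D^2-2zD,\qquad \cL_{\alpha+\epsilon},\qquad
   T_{\alpha+\epsilon,\beta'}\quad\text{with }\beta'\in\beta+n+2\Zset . \]
If $\beta\in\Zset$, we can take $\beta'\ge0$.
\end{thm}

Let $H_0$ be $\partial^2-U_0$ with $\alpha$ replaced by $\alpha+\epsilon$ and
$\beta$ replaced by $0$, and define
\[ \cA(L)=(LH_0-HL)\circ v^{-1}. \]
Then $\cA(L)=\gamma L$ is equivalent to
\begin{equation}\label{eq:eigen}
HL=L(H_0-\gamma v).
\end{equation}
In the Hermite and Laguerre cases $\gamma$ is a spectral shift. In the Jacobi case
$v=\cos^{-2}x$, so $\gamma$ is the square of the second parameter. We shall
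construct a finite-dimensional space of operators that is invariant under $\cA$.

We begin with the local conditions. Near a point $x=e$ put $y=x-e$ and
$\theta=y\partial$. An operator with formal Laurent coefficients has a unique
expansion
\begin{equation}\label{eq:homog}
L=\sum_k y^kg_k(\theta),
\end{equation}
where the $g_k$ are polynomials of degree at most the order of $L$.

\begin{definition}
At a primary pole $e$, let
$\Gamma=\{-\nu_e,-\nu_e+2,\dots,\nu_e\}\cup\{l\in\Zset:l>\nu_e\}$ and
\[ \rho_k(\theta)=\prod_{s\in\Nset,\ s+k\notin\Gamma}(\theta-s),\qquad
   \cO_e=\Cset[[y]]. \]
At the origin $e=0$, in the Laguerre and Jacobi cases only, we admit only indices
$k\equiv\epsilon \pmod 2$ in \eqref{eq:homog}, and we let
\[ \rho_k(\theta)=\prod_{\pm}\ \prod_{i\in\Nset,\ 2i+k\pm\epsilon<0}
   \bigl(\theta-\tfrac12\mp(\alpha+\epsilon)-2i\bigr),\qquad
   \cO_e=\Cset[[y^2]]. \]
We call these the \emph{marked points}. At a marked point, $\Lambda_e$ is the
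space of operators \eqref{eq:homog} such that $\rho_k$ divides $g_k$ for all $k$.
\end{definition}

\begin{lem}\label{lem:local}
Let $e$ be a marked point.
\begin{itemize}
\item[(i)] If $L\in\Lambda_e$ and $f\in\cO_e$, then $HL$, $LH_0$ and $L\circ f$
belong to $\Lambda_e$.
\item[(ii)] The leading coefficient of an element of $\Lambda_e$ has no pole at $e$.
\item[(iii)] For each $j\ge0$, the space $\Lambda_e$ contains an operator $E_j$ of
order $j$ whose coefficients have poles of order at most $j$. Its leading
coefficient is $y^{\max(\nu_e-j,0)}$ at a primary pole. At the origin it is $1$
if $j\equiv\epsilon\pmod 2$, and $y$ otherwise.
\end{itemize}
\end{lem}

\begin{proof}
(i) At a primary pole, $L\in\Lambda_e$ means that $L$ maps $\Cset[[y]]$ into the
space $\cV$ of Laurent series with exponents in $\Gamma$. The operators $H_0$ and
$f$ preserve $\Cset[[y]]$. The operator $H$ preserves $\cV$ by \eqref{eq:DG}.
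Indeed, $\partial^2-\nu_e(\nu_e+1)y^{-2}$ sends $y^s$ to
$(s+\nu_e)(s-\nu_e-1)y^{s-2}$, and $\cV$ is stable under multiplication by $y^2$
and by $y^{2\nu_e+1}$.

At the origin put $h_a(\theta)=(\theta-\frac12)^2-a^2$. Modulo $\cO_e$ we have
$H=y^{-2}h_\alpha(\theta)$ and $H_0=y^{-2}h_{\alpha+\epsilon}(\theta)$. Multiplying
$y^kg(\theta)$ on the left by $y^2$, on the right by $y^2$, on the left by
$y^{-2}h_\alpha(\theta)$, and on the right by $y^{-2}h_{\alpha+\epsilon}(\theta)$ gives
\[ y^{k+2}g(\theta),\quad y^{k+2}g(\theta+2),\quad
   y^{k-2}h_\alpha(\theta+k)g(\theta),\quad
   y^{k-2}g(\theta-2)h_{\alpha+\epsilon}(\theta). \]
By inspection, $\rho_{k+2}(\theta)$ divides both $\rho_k(\theta)$ and
$\rho_k(\theta+2)$. The factors of $\rho_{k-2}/\rho_k$ are among
$\theta+k-\frac12\mp\alpha$, so this quotient divides $h_\alpha(\theta+k)$. Finally,
$\rho_{k-2}(\theta)/\rho_k(\theta-2)$ consists of the factors with $i=0$, so it
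divides $h_{\alpha+\epsilon}(\theta)$. This proves (i).

(ii) At the origin, $\deg\rho_k=\max(-k,0)$. At a primary pole, $\deg\rho_k$ is the
number of integers $l\ge k$ outside $\Gamma$. This number is $-k$ for
$k\le-\nu_e$, and it is $\lceil(\nu_e-k)/2\rceil$ for $|k|\le\nu_e$. So
$\deg\rho_k\ge-k$ in all cases. If $L$ has order $j$ and $y^{k+j}$ occurs in its
leading coefficient, then $j=\deg g_k\ge\deg\rho_k\ge-k$.

(iii) At a primary pole take $E_j=y^k\rho_k(\theta)$, with $k=\nu_e-2j$ for
$j\le\nu_e$ and $k=-j$ for $j>\nu_e$. At the origin take
$E_j=y^{-j}\rho_{-j}(\theta)$ if $j\equiv\epsilon$. If $j\not\equiv\epsilon$, take
$E_j=E_{j-1}\theta$ for $j\geq1$, and $E_0=y$.
\end{proof}

\begin{definition}
Let $\cM_n$ be the space of operators $L=\sum_j\ell_j\partial^j$, with
$\ell_j\in\Cset(t)$, such that
\begin{itemize}
\item[(M1)] $\deg_t\ell_j\le n-j$ for all $j$;
\item[(M2)] $\ell_j(-t)=(-1)^{n-j}\ell_j(t)$, in the Laguerre and Jacobi cases;
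\item[(M3)] the $\ell_j$ have no poles in the finite $t$-plane except at the
marked points, and $L\in\Lambda_e$ at each marked point $e$.
\end{itemize}
\end{definition}

\begin{lem}\label{lem:dim}
The space $\cM_n$ is finite dimensional, its elements have order at most $n$, and
$\cM_n=0$ for $n<0$. For $n\ge0$ its dimension is at least
$(n+1)(n+2)/2-d$ in the Hermite case, and at least $\lfloor(n+2)^2/4\rfloor-d$ in
the other cases.
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}(ii), the leading coefficient of an element of order $j$ is
a non-zero polynomial in $t$ of degree at most $n-j$. This gives the first
sentence.

Consider the Laguerre and Jacobi cases. Start with the operators of order at most
$n$ that satisfy (M1) and (M2), and whose coefficients become polynomials after
multiplication by $t^{2n}\prod_i(t^2-t(x_i)^2)^n$. They form a space of dimension
\[ \sum_{j=0}^n\Bigl(\Bigl\lfloor\frac{n-j}2\Bigr\rfloor+1+n+Nn\Bigr). \]
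At a marked point, the operators $E_j\circ f$ with $f\in\cO_e$ belong to
$\Lambda_e$ and obey the same bound on the poles. Subtract them one order at a
time, starting from $j=n$. This shows that membership in $\Lambda_{x_i}$ imposes at
most $n+\max(\nu_i-j,0)$ linear conditions at order $j$. In view of (M2),
membership in $\Lambda_0$ imposes at most $n$ conditions at each order, and the
conditions at $-x_i$ follow from those at $x_i$. Hence
\[ \dim\cM_n\ge\sum_{j=0}^n\Bigl(\Bigl\lfloor\frac{n-j}2\Bigr\rfloor+1\Bigr)
   -\sum_{i=1}^N\sum_{j\ge0}\max(\nu_i-j,0)
   =\Bigl\lfloor\frac{(n+2)^2}4\Bigr\rfloor-d . \]
In the Hermite case use the denominator $\prod_i(t-x_i)^n$. The count is the same,
with $n-j+1$ in place of $\lfloor(n-j)/2\rfloor+1$.
\end{proof}

\begin{lem}\label{lem:inv}
The map $\cA$ preserves $\cM_n$.
\end{lem}

\begin{proof}
Condition (M2) is preserved because $H$, $H_0$ and $v$ are even. The conditions at
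the marked points are preserved by Lemma \ref{lem:local}(i). The only other finite
points where a pole could appear are the zeros $t=\pm\mathrm i$ of $v$ in the Jacobi
case. Both potentials vanish there, because
\[ \frac1{\cos^2x}=v,\qquad \frac1{\sin^2(x-e)}=\frac{(1+t(e)^2)\,v}{(t-t(e))^2}. \]
So does $\partial f=v\,df/dt$, for every $f$ that is regular there. Thus all
coefficients of $LH_0-HL$ vanish at $t=\pm\mathrm i$. Since
$\partial^j\circ v^{-1}=v^{-1}(\partial-2t)^j$, those of $\cA(L)$ are regular.

It remains to check (M1). In the Hermite and Laguerre cases both potentials are
$x^2+O(x^{-2})$ at infinity. The terms $O(x^{-2})$ are harmless, and
\[ [\partial^2-x^2,\ell\,\partial^j]
   =2\ell'\partial^{j+1}+\ell''\partial^j+2jx\ell\,\partial^{j-1}
    +j(j-1)\ell\,\partial^{j-2} \]
does not raise $\deg\ell+j$. In the Jacobi case expand as in \eqref{eq:homog} at
$e=\pi/2$, where $t=-\cot y$. Then (M1) says that $g_k=0$ for $k<-n$. The operators
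$H$ and $H_0$ lower $k$ by at most two, while $v^{-1}=\sin^2y$ raises it by at
least two.
\end{proof}

\begin{lem}\label{lem:spec}
In the Jacobi case, the characteristic polynomial of $\cA$ on $\cM_n/\cM_{n-2}$
divides
\[ \prod_{i=0}^n\bigl(X-(\beta+n-2i)^2\bigr). \]
\end{lem}

\begin{proof}
Expand $L\in\cM_n$ at $e=\pi/2$ and assign to it the polynomial $g=g_{-n}$, which
has degree at most $n$. By (M2), the kernel of this map is $\cM_{n-2}$. The leading
terms of $H$, $H_0$ and $v^{-1}$ are $y^{-2}h_\beta(\theta)$, $y^{-2}h_0(\theta)$ and
$y^2$. So, in the variable $r=\theta+\frac32-n$, the map $\cA$ acts on $g$ by
\[ g(r)\longmapsto(r+n)^2g(r)-(r^2-\beta^2)\,g(r+2). \]
This difference operator preserves the polynomials of degree at most $n$. For
$0\le i\le n$ the polynomial
\[ \prod_{l=0}^{i-1}(r-\beta+2l)\prod_{l=0}^{n-i-1}(r+\beta+2l) \]
is an eigenvector, with eigenvalue
$(r+n)^2-(r-\beta+2i)(r+\beta+2n-2i)=(\beta+n-2i)^2$. These eigenvalues are distinct
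when $\beta\notin\Zset$. Hence the product in the statement is the characteristic
polynomial of the difference operator for such $\beta$, and by continuity for all
$\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
By Lemmas \ref{lem:dim} and \ref{lem:inv}, $\cA$ has an eigenvector $L\in\cM_n$. It
has order at most $n$ and satisfies \eqref{eq:eigen}. In the Jacobi case, Lemma
\ref{lem:spec} gives $\gamma=\beta'^2$ with $\beta'\in\beta+n+2\Zset$. If
$\beta\in\Zset$, this progression is symmetric and we may take $\beta'\ge0$. In
every case $H_0-\gamma v$ is the Schr\"odinger form of one of the Bochner operators
in the statement. Let $\mu_{\mathrm B}$ be its gauge factor.

We must check that $\mu^{-1}L\mu_{\mathrm B}$ has coefficients rational in $z$. This
is clear in the Hermite case. In the other two cases $\partial\mu/\mu$ is an odd
rational function of $t$, and $\mu_{\mathrm B}/\mu$ equals $t^\epsilon$ or
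$t^\epsilon(1+t^2)^{-(\epsilon+\beta'-\beta)/2}$, with an integer exponent. By (M2),
the operator $\mu^{-1}L\mu_{\mathrm B}$ is rational in $t$ and invariant under
$t\mapsto-t$. Since $\Cset(t^2)=\Cset(z)$, it belongs to $\Diff(\cQ)$.
\end{proof}

\begin{cor}\label{cor:nB}
We have $\nB\le\sqrt{4d+1}-1$. The same bound holds for $\nC$, unless $T_\tau$ is
of Jacobi type with $\alpha,\beta\notin\Zset$. In the Hermite case
$\nC(\nC+1)/2\le d$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:chain} and Theorem \ref{thm:count} with the least
admissible $n$. By minimality, $n(n+1)/2\le d$ in the Hermite case, and
$\lfloor(n+1)^2/4\rfloor\le d$ in all cases. Hence $(n+1)^2\le4d+1$. Since
$\alpha+\epsilon>-1$, the Bochner operator is that of a classical orthogonal system
in the Hermite and Laguerre cases, and in the Jacobi case with $\beta\in\Zset$. The
reflection $z\mapsto-z$ takes care of $\alpha\in\Zset$.
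\end{proof}

\section{The lattice of Jacobi operators}\label{sec:jacobi}

In this section $T_\tau$ is of Jacobi type with $\alpha,\beta\notin\Zset$. The
parameter $\beta'$ of Theorem \ref{thm:count} may now be less than $-1$. We show
that a classical orthogonal system is nevertheless almost as close.

\begin{thm}\label{thm:jacobi}
Under these assumptions, $\nC\le2\sqrt d$.
\end{thm}

Put $\sigma=(\alpha+\beta+1)/2$ and $\delta=(\alpha-\beta+1)/2$. For
$s=(s_1,s_2)\in\Zset^2$ define
\[ J=\sigma^2-T_\tau,\qquad
   J_s=(\sigma+s_1)^2-T_{\alpha+s_1+s_2,\ \beta+s_1-s_2}. \]
The Schr\"odinger form \eqref{eq:H} is then exactly $H=-4\mu J\mu^{-1}$, and likewise
for $J_s$. Let $\ba=\lceil\alpha\rceil$, $\bb=\lceil\beta\rceil$ and $M=\ba+\bb$; these
are non-negative integers. We call $s$ \emph{regular} if both parameters of $J_s$
exceed $-1$, that is, if
\begin{equation}\label{eq:regular}
s_1+s_2\ge-\ba,\qquad s_1-s_2\ge-\bb .
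\end{equation}

Neighbouring points of the lattice are related by the classical shift operators.
The factor $A=D$ gives a Darboux transformation from $J_s$ to $J_{s+(1,0)}$ with
eigenvalue $(\sigma+s_1)^2$. The factor $A=(1+z)D+\beta+s_1-s_2$ gives one from $J_s$
to $J_{s+(0,1)}$ with eigenvalue $(\delta+s_2)^2$. Together with Theorem
\ref{thm:count}, this shows that there are intertwiners from every $J_s$ to $J$. Let
$L_s$ be one of minimal order, let $n(s)$ be this order, and put $\Pi_s=\Pi_{L_s}$.

\begin{lem}\label{lem:lattice}
The Bochner operators that have an intertwiner to $J$ are exactly the $J_s$, and
$n(s)\equiv s_1+s_2\pmod2$. In particular, $\nC$ is the minimum of $n(s)$ over
regular $s$.
\end{lem}

\begin{proof}
Let $L$ be an intertwiner of order $n$. By Lemma \ref{lem:lead}, the Bochner operator
is $-T_{a,b}$ plus a constant, and $(1-z)^{n+a-\alpha}(1+z)^{n+b-\beta}$ is the square
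of a rational function. So the operator is $J_s+c$ with $s_1+s_2\equiv n$. The terms
of top degree at infinity of $J$, $J_s$ and $L$ are $(zD+\sigma)^2$,
$(zD+\sigma+s_1)^2$ and $z^l\chi(zD)$, for some integer $l$ and polynomial $\chi\ne0$.
Hence $(X+l+\sigma)^2=(X+\sigma+s_1)^2+c$, and $c=0$.
\end{proof}

\begin{lem}\label{lem:split}
If $s$ and $s'$ are neighbours, related by a shift with eigenvalue $\lambda$, then
\begin{equation}\label{eq:Pi}
\Pi_{s'}=(X-\lambda)^{\pm1}\,\Pi_s .
\end{equation}
There are functions $f,g:\Zset\to\Zset$ with increments $\pm1$ such that
$n(s)=f(s_1)+g(s_2)$. If $f(k+1)=f(k)+1$, then $L_{(k,0)}[1]\ne0$.
\end{lem}

\begin{proof}
Write $J_s=BA+\lambda$ and $J_{s'}=AB+\lambda$. By Lemma \ref{lem:lead} there are
polynomials $F,G$ with $L_sB=L_{s'}F(J_{s'})$ and $L_{s'}A=L_sG(J_s)$. Computing $L_sBA$
gives $FG=X-\lambda$. So $F$ or $G$ is constant, and \eqref{eq:Pi} follows from (P1)
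and (P2).

We have $(\sigma+s_1)^2\ne(\delta+s_2)^2$, because $\sigma-\delta=\beta$ and
$\sigma+\delta=\alpha+1$ are not integers. Going around a unit square of the lattice,
we conclude that opposite sides carry the same sign in \eqref{eq:Pi}. Hence
$n(s)=\deg\Pi_s$ splits as claimed. Finally, if $L_{(k,0)}[1]=0$, then
$L_{(k,0)}=L'D$, where $L'$ is an intertwiner from $J_{(k+1,0)}$ to $J$. This gives
$f(k+1)<f(k)$.
\end{proof}

In the two-partition Wronskian description, $f$ and $g$ play the role of the girths,
in the sense of \cite{GGM18}, of the two Maya diagrams. We shall not need this
interpretation.

\begin{lem}\label{lem:sum}
For every $k\ge0$ and every permutation $\varpi$ of $\{-k,\dots,k\}$,
\[ \sum_{|j|\le k}n(j,\varpi(j))\le2d+2k(k+1). \]
\end{lem}

\begin{proof}
By Lemma \ref{lem:split} the sum does not depend on $\varpi$, so we take
$\varpi(j)=-j$. The numbers $(\beta+2j)^2$, $j\in\Zset$, are distinct. Let $\cG_j$ be
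the corresponding generalized eigenspace of $\cA$ in $\bigcup_K\cM_{2K}$. Let
$K_j\le\infty$ be the least $K$ with $\cG_j\cap\cM_{2K}\ne0$. By Lemma \ref{lem:spec}
we have $K_j\ge|j|$, and $\dim(\cG_j\cap\cM_{2K})$ grows by at most one when $K$
increases by one. Lemma \ref{lem:dim} therefore gives
\[ (K+1)^2-d\le\dim\cM_{2K}\le\sum_{|j|\le K}\max(K+1-K_j,0). \]
Since $(K+1)^2=\sum_{|j|\le K}(K+1-|j|)$, this can be rewritten as
\[ \sum_{|j|\le K}\min(K+1-|j|,\,K_j-|j|)\le d . \]
Letting $K\to\infty$ we find $\sum_j(K_j-|j|)\le d$, where all terms are
non-negative. The space $\cG_j\cap\cM_{2K_j}$ contains an eigenvector of $\cA$. As in
the proof of Theorem \ref{thm:count}, it yields an intertwiner from $J_{(j,-j)}$ to
$J$. Hence $n(j,-j)\le2K_j$, and the lemma follows.
\end{proof}

The positivity of the weight enters through the next lemma.

\begin{lem}\label{lem:reflect}
If $j<j'$ and $j+j'=1-M$, then $f(j)\ge f(j')-1$.
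\end{lem}

\begin{proof}
Call $k$ an \emph{ascent} if $f(k+1)=f(k)+1$. The involution $k\mapsto-M-k$ preserves
$\{j,\dots,j'-1\}$ and has at most one fixed point. So it suffices to show that two
integers $k'<k$ with $k+k'=-M$ cannot both be ascents. Suppose that they are.

Put $\alpha_0=\alpha-\ba+\frac12$ and $\beta_0=\beta-\bb+\frac12$, which lie in
$(-\frac12,\frac12)$. Put also $c=k+M/2\ge\frac12$ and $\kappa=(\alpha_0+\beta_0)/2$, so
that $\sigma+k=c+\kappa$ and $\sigma+k'=-(c-\kappa)$. By Lemma \ref{lem:split}, the
functions $L_{(k,0)}[1]$ and $\psi=L_{(k',0)}[1]$ are non-zero rational eigenfunctions
of $J$, with eigenvalues $(c+\kappa)^2$ and $(c-\kappa)^2$.

Observe that $J$ strictly increases the order of any pole on $[-1,1]$. At the
endpoints this holds because $l(l-\alpha)$ and $l(l-\beta)$ do not vanish for integers
$l\ge1$. So a rational function $y$ is regular on $[-1,1]$ whenever $(J-\lambda)y$ is.
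On such functions $J$ is symmetric for the weight $W=(1-z)^\alpha(1+z)^\beta$.

Case 1: $\kappa=0$. The operator $J_{(k',0)}$ is triangular on $\cP_{k-k'}$, and its
first and last diagonal entries both equal $c^2$. Its eigenspaces in $\cP$ have
dimension at most one, because its exponents at $z=1$ do not differ by an integer.
Hence there is a polynomial $Q$ with $(J_{(k',0)}-c^2)Q=1$. Then $y=L_{(k',0)}[Q]$ is
rational and $(J-c^2)y=\psi$. Symmetry gives
\[ \int_{-1}^1|\psi|^2W\,dz=\int_{-1}^1 y\,\overline{(J-c^2)\psi}\,W\,dz=0, \]
a contradiction.

Case 2: $\kappa\ne0$. Let $\phi_\lambda$ be the solution of $J\phi=\lambda\phi$ that is
holomorphic at $z=1$ and has value $1$ there. Continue it along $(-1,1)$ and write,
near $z=-1$,
\[ \phi_\lambda=c_0(\lambda)\,u_0+c_1(\lambda)\,(1+z)^{-\beta}u_1 , \]
where $u_0$ and $(1+z)^{-\beta}u_1$ are the Frobenius solutions with
$u_0(-1)=u_1(-1)=1$. The functions $c_0,c_1$ are entire, and real for real $\lambda$.
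The function $c_1$ vanishes at both ends of the interval
$\Delta=[(c-|\kappa|)^2,(c+|\kappa|)^2]$.

We claim that $c_0$ has no zero on $\Delta$. If $c_0(\lambda)=0$, then
$(1+z)^\beta\phi_\lambda$ is holomorphic at $\pm1$ and meromorphic at the $\zeta_i$.
Since infinity is a regular singular point, this function is rational, of degree $l$
say. The top-degree term of $J$ gives $\lambda=(l-\beta+\sigma)^2=(l+\delta)^2$. Now
$\pm\delta\equiv c+\frac12\pm\frac12(\alpha_0-\beta_0)$ modulo $1$. So the distance from
$c$ to the set $\pm\delta+\Zset$ is $\frac12-\frac12|\alpha_0-\beta_0|$. This exceeds
$|\kappa|$, because
$|\alpha_0-\beta_0|+|\alpha_0+\beta_0|=2\max(|\alpha_0|,|\beta_0|)<1$. The claim follows.

If $\lambda_0$ is a real zero of $c_1$, then Green's formula gives
\[ (\lambda-\lambda_0)\int_{-1}^1\phi_\lambda\phi_{\lambda_0}W\,dz
   =-2^{\alpha+1}\beta\,c_1(\lambda)\,c_0(\lambda_0). \]
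Dividing by $\lambda-\lambda_0$ and letting $\lambda\to\lambda_0$, we get
$-\beta\,c_1'(\lambda_0)c_0(\lambda_0)>0$. Thus the derivative of $c_1/c_0$ is non-zero and
has the same sign at all zeros of $c_1/c_0$ in $\Delta$. There is therefore at most one
such zero, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jacobi}]
Let $k=\lfloor\nC/2\rfloor$, and let $b$ be the even number in $\{\bb-1,\bb\}$. Define a
permutation of $\{-k,\dots,k\}$ by
\[ \varpi(j)=j+b\quad\text{if }j\le k-b,\qquad\qquad
   \varpi(j)=-j\quad\text{if }j>k-b . \]
By Lemma \ref{lem:lattice}, all the numbers $n_j=n(j,\varpi(j))$ are even. We claim that
\begin{equation}\label{eq:nj}
n_j\ge\nC\quad\text{for }j\ge0,\qquad\qquad n_j\ge\nC-1\quad\text{for }j<0 .
\end{equation}
If $j>k-b$, then adding $j\ge-k$ gives $2j>-b\ge-\bb$, so $(j,-j)$ is regular by
\eqref{eq:regular}. If $j\le k-b$, then $(j,j+b)$ is regular unless $2j+b<-\ba$. In that
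event $j<0$, and $j'=1-M-j$ satisfies
\[ j'-j\ge2+b-\bb>0,\qquad j'+(j+b)=1-M+b\ge-\ba,\qquad j'-(j+b)\ge2-\bb . \]
So $(j',j+b)$ is regular, and Lemma \ref{lem:reflect} gives
$n_j\ge n(j',j+b)-1\ge\nC-1$. This proves \eqref{eq:nj}.

If $\nC=2k$, then $n_j\ge2k$ for all $j$, by parity. Lemma \ref{lem:sum} gives
$2k(2k+1)\le2d+2k(k+1)$, that is, $d\ge k^2$. If $\nC=2k+1$, then $n_j\ge2k$ for all $j$
and $n_j\ge2k+2$ for $j\ge0$. Lemma \ref{lem:sum} now gives $d\ge k^2+k+1$. In both cases
$\nC^2\le4d$.
\end{proof}

Since $\sqrt{4d+1}-1\le2\sqrt d$, Corollary \ref{cor:nB} and Theorem \ref{thm:jacobi}
prove the upper bounds of Theorem \ref{thm:main}.

\section{Proof of the Conjecture}\label{sec:conj}

The natural codimension $d=\sum\nu_i(\nu_i+1)/2$ can exceed $m$. The bounds already
obtained fall short of Theorem \ref{thm:conj} only if one zero of $\tau$ accounts for
most of $\nu$. We show that a zero of high multiplicity must be accompanied by many
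other zeros. We may assume that $N\ge1$ and that $\nu_1$ is the largest of the $\nu_i$.

\begin{lem}\label{lem:mult}
In the Laguerre and Jacobi cases, $\nu_1\le2N$.
\end{lem}

\begin{proof}
Let $c_e$ be the coefficient of the double pole of $U$ at $e$, and put
$\Delta_e=x_1-e$. Here $e$ ranges over the primary poles other than $x_1$, the origin,
and in the Jacobi case also $\pi/2$. A primitive of $U(x_1+y)-U(x_1-y)$ is, in the
respective cases,
\[ G=2x_1Y-\sum_e\frac{2c_e\Delta_e}{\Delta_e^2-Y},\quad Y=y^2;\qquad\quad
   G=-\sum_e\frac{c_e\sin2\Delta_e}{\sin^2\Delta_e-Y},\quad Y=\sin^2y . \]
The first sum has $2N$ terms and the second has $2N+1$. So $G$ is a rational function of
$Y$ with at most $2N+1$ poles on the Riemann sphere, all of them simple. By
\eqref{eq:DG}, $G-G(0)=O(Y^{\nu_1+1})$. Hence $\nu_1+1\le2N+1$, unless $G$ is constant.

In the Laguerre case $G$ is not constant, because $x_1\ne0$. In the Jacobi case, if $G$
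is constant, then $U$ is even about both $0$ and $x_1$, and so has period $2x_1$. As $U$
has finitely many poles modulo $\pi$, one of which is $x_1$, the number $x_1$ must be
real. Then $\zeta_1\in[-1,1]$, contrary to Theorem \ref{thm:struct}.
\end{proof}

\begin{lem}\label{lem:arith}
If $\nu_1\le2N$, then $4d\le\nu^2+4\nu$. If moreover $\nu\ge21$, then $4d\le\nu^2+2\nu$.
\end{lem}

\begin{proof}
Put $S=2\sum\nu_i^2-\nu^2$, so that $4d=\nu^2+2\nu+S$. We must show that $S\le2\nu$, and
that $S\le0$ for $\nu\ge21$. Let $r=\nu-\nu_1$. If $\nu_1\le r$, then
$S\le2\nu_1\nu-\nu^2\le0$.

Suppose that $\nu_1>r$, and let $u=\sum_{i\ge2}(\nu_i-1)=r-N+1$. Then
$\nu_1\le2r+2-2u$. This gives $2u\le r+1$ and $u\le r$, and hence $6u\le4r+2$. Since
$\sum_{i\ge2}\nu_i^2\le r+u(u+1)$, we have
\[ S\le(\nu_1-r)^2-2r^2+2r+2u(u+1). \]
Using $0\le\nu_1-r-1\le r+1-2u$, we obtain
\[ S-2\nu\le(\nu_1-r-1)^2-2r^2-2r-1+2u(u+1)\le-r^2-u(4r+2-6u)\le0 . \]
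In the same way,
\[ S\le(r+2-2u)^2-2r^2+2r+2u(u+1)=4+6r-r^2-u(4r+6-6u). \]
If $\nu\ge21$, then $\nu\le3r+2$ forces $r\ge7$, and the right side is negative.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}, parts \textup{(i)} and \textup{(ii)}]
Recall that $\nu\le m$. In the Hermite case, Corollary \ref{cor:nB} gives
$\nC(\nC+1)/2\le d\le\nu(\nu+1)/2$, so $\nC\le m$. In the other cases Lemmas
\ref{lem:mult} and \ref{lem:arith} give $4d+1<(\nu+2)^2$. The upper bounds of Theorem
\ref{thm:main} then show that $\nB\le\nu$ and $\nC\le\nu+1$, and that $\nC\le\nu$ in the
Laguerre case.

Suppose that $m\ge21$. If $\nu<m$, then $\nC\le\nu+1\le m$. If $\nu=m$, then
$4d<(m+1)^2$ by Lemma \ref{lem:arith}, and again $\nC\le m$. Finally, if the zeros of
$\tau$ are simple, then $d=\nu\le m$, and $\nC\le2\sqrt m<m+1$ for $m\ge2$.
\end{proof}

\section{Extremal Orthogonal Polynomial Systems}\label{sec:sharp}

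It remains to prove the sharpness assertions of Theorem \ref{thm:main}, and part (iii)
of Theorem \ref{thm:conj}. The systems below are Wronskian systems of known kinds; what
has to be shown is that no shorter chain leads to them.

We shall recognize $\tau$ from the potential. Gauge equivalent operators have the same
potential $U$, and $U$ determines $\tau$, $\alpha^2$ and $\beta^2$. A gauge transformation
changes the parameters of the weight by even integers. So for non-integer parameters,
an operator of the shape \eqref{eq:Ttau} in which $\tau$ is coprime to $p$ is already the
normal form of Theorem \ref{thm:struct}.

\begin{prop}\label{prop:lag}
For every $n\ge1$ there is a system of Laguerre type with
$d=\lfloor(n+1)^2/4\rfloor$ and $\nB=\nC=n$.
\end{prop}

\begin{proof}
Let $F=\{1,2,5,6,\dots,4k-3,4k-2\}$ if $n=2k-1$, and let $F=\{2,3,6,7,\dots,4k-2,4k-1\}$
if $n=2k$. Let $h(x)$ be the Wronskian of the Hermite polynomials with degrees in $F$.
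For $j\in\Nset\setminus F$, let $h_j(x)$ be the Wronskian of these and the Hermite
polynomial of degree $j$.

We use the following facts, valid whenever $F$ is a disjoint union of pairs of
consecutive integers \cite{Adler,GGM14,Duran14}. The polynomial $h$ has no real zeros.
The functions $h_j/h$ form a complete orthogonal system in
$\mathrm L^2(\Rset,e^{-x^2}dx)$. They are eigenfunctions of
$\partial^2-2x\partial+2\partial^2\log h$, with eigenvalues $\lambda_j=-2j+\mathrm{const}$.

The polynomial $h$ is even, of degree $\sum_{j\in F}j-\binom{2k}2$. This equals $2k^2$ for
odd $n$ and $2k(k+1)$ for even $n$. So $h=\tau(x^2)$ with
$\deg\tau=\lfloor(n+1)^2/4\rfloor$. The polynomial $h_j$ has the parity of $j$. Hence the
$h_j$ with $j$ even, regarded as polynomials in $z=x^2$, form an exceptional system with
weight $z^{-1/2}e^{-z}/\tau^2$. The operator above is $4T_\tau$, with $\alpha=-\frac12$.

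For $j\in\Nset\setminus F$, the operator $4T_\tau$ has an eigenfunction in $z^{j/2}\cQ$ with
eigenvalue $\lambda_j$. For $j\in F$ it has none. Indeed, such a function would be
rational in $x$, regular on $\Rset$, and orthogonal to the complete system.

Now take a chain of length $n'$ from a Bochner operator $T_{\mathrm B}$ to $T_\tau$. By
Lemma \ref{lem:lead}, $T_{\mathrm B}=\cL_a+c$ with $a\in\frac12+\Zset$. Its eigenfunctions
in $\cQ$ are the Laguerre polynomials $L^{(a)}_l$, with eigenvalues $c-l$. Those in
$z^{1/2}\cQ$ are the functions $z^{-a}L_l^{(-a)}$, with eigenvalues $c+a-l$. Here $l$ runs
over $\Nset$. So if $4T_{\mathrm B}$ has an eigenfunction in $z^{j/2}\cQ$ with eigenvalue
$\lambda_j$, then it has one with eigenvalue $\lambda_{j+2}$.

Away from its $n'$ factorization eigenvalues, the chain gives bijections between the
eigenspaces of $T_{\mathrm B}$ and $T_\tau$, and these bijections and their inverses
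preserve $\cQ$ and $z^{1/2}\cQ$. Therefore every pair $\{j,j+2\}$ with
$j\in\Nset\setminus F$ and $j+2\in F$ accounts for a factorization eigenvalue. There are
exactly $n$ such pairs, and they are disjoint. Hence $n'\ge n$. The opposite inequality
$\nC\le n$ is Corollary \ref{cor:nB}.
\end{proof}

For the Jacobi examples we return to the notation of Section \ref{sec:jacobi}. We use
Crum's formula \cite{Crum}: if $\psi_1,\dots,\psi_n$ are eigenfunctions of a Schr\"odinger
operator $H_{\mathrm B}$ with distinct eigenvalues, then the monic operator of order $n$
that annihilates them intertwines $H_{\mathrm B}$ with
$H_{\mathrm B}+2\partial^2\log\Wr_x[\psi_1,\dots,\psi_n]$.

\begin{lem}\label{lem:ops}
Let $\alpha,\beta>-1$ be non-integers, and let $\tau$ be a real polynomial with no zeros on
$[-1,1]$. Define $T_\tau$ by the first formula in \eqref{eq:Ttau}, with
$T_0=T_{\alpha,\beta}$, and suppose that there is an intertwiner $L$ from some $J_s$ to
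$J=\sigma^2-T_\tau$. Then $\tau T_\tau\tau^{-1}$ is the operator of an exceptional
orthogonal polynomial system.
\end{lem}

\begin{proof}
For large $j$, the operator $L$ maps the eigenpolynomial of $J_s$ of degree $j$ to a
rational eigenfunction of $J$ of degree $j+\mathrm{const}$. This function has no pole at
$\pm1$, since the exponents there are $0,-\alpha$ and $0,-\beta$. If it has a pole of
order $l$ at a zero of $\tau$, then the indicial equation shows that the zero has
multiplicity $l(l+1)/2\ge l$. Hence $T=\tau T_\tau\tau^{-1}$ is exceptional.

The maximal $T$-invariant subspace $\cU\subset\cP$ is cut out by finitely many differential
functionals supported at the poles of $T$ \cite[proof of Theorem 4.15]{GFGM}. So it
contains $\tau^l\cP$ for some $l$, and is dense in $\mathrm L^2$ for the weight
$(1-z)^\alpha(1+z)^\beta/\tau^2$ by the Weierstrass theorem. The operator $T$ is symmetric
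on $\cU$ and does not raise degrees. Therefore $\cU$ has a basis of real eigenpolynomials
with distinct degrees.
\end{proof}

For integers $i,i'$, let $\langle i,i'\rangle$ be the set of integers $l$ with
$\min(i,i')\le l<\max(i,i')$. We write $\ominus$ for the symmetric difference of sets.

\begin{lem}\label{lem:lower}
Suppose that none of $\alpha$, $\beta$, $\alpha\pm\beta$ is an integer. Let $L$ be an
intertwiner from $J_s$ to $J$ such that
\[ \Pi_L=\prod_{l\in S_1}\bigl(X-(\sigma+l)^2\bigr)\prod_{l\in S_2}\bigl(X-(\delta+l)^2\bigr) \]
for finite sets $S_1,S_2\subset\Zset$. Then for every $s'\in\Zset^2$,
\[ n(s')\ge\bigl|S_1\ominus\langle s_1,s_1'\rangle\bigr|
          +\bigl|S_2\ominus\langle s_2,s_2'\rangle\bigr| . \]
\end{lem}

\begin{proof}
The numbers $(\sigma+l)^2$ and $(\delta+l)^2$, $l\in\Zset$, are all distinct. So $\Pi_L$ has
simple roots, $L$ has minimal order, and $\Pi_L=\Pi_s$. Apply \eqref{eq:Pi} along a shortest
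path from $s$ to $s'$. Every index in either symmetric difference gives a root of odd
multiplicity of the polynomial $\Pi_{s'}$.
\end{proof}

\begin{prop}\label{prop:jac}
For every $k\ge1$ there is a system of Jacobi type with $d=k^2$ and $\nC=2k$.
\end{prop}

\begin{proof}
Take $\alpha,\beta\in(-1,0)$ with $\alpha\ne\beta$ and $\alpha+\beta\ne-1$. The $2k$ functions
\[ (1+z)^{-\beta}P_l^{(\alpha,-\beta)}(z),\qquad(1-z)^{-\alpha}P_l^{(-\alpha,\beta)}(z),
   \qquad0\le l<k, \]
are eigenfunctions of $J_{(0,0)}$, with eigenvalues $(\delta+l)^2$ and $(\delta-l-1)^2$. Their
exponents at $\pm1$ show that their Wronskian in $z$ is
\[ (1-z)^{-k\alpha-k^2}(1+z)^{-k\beta-k^2}\,\tau(z), \]
where $\tau$ is a polynomial. Their degrees at infinity, $l-\beta$ and $l-\alpha$, are distinct,
and this gives $\deg\tau=k^2$. After multiplication by $\mu$, their Wronskian in $x$ is a
constant multiple of $\tau(\cos2x)$. Crum's formula therefore provides an intertwiner from
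$J_{(0,0)}$ to $J=\sigma^2-T_\tau$.

The coefficients of $\tau$ depend continuously on $\alpha$ and $\beta$. At
$\alpha=\beta=-\frac12$ we have $\mu=1$, and the $2k$ functions are non-zero multiples of
$\cos(2l+1)x$ and $\sin(2l+1)x$. Their Wronskian in $x$ is then a non-zero constant. So for
parameters close enough to $(-\frac12,-\frac12)$, the polynomial $\tau$ has no zeros on
$[-1,1]$, and Lemma \ref{lem:ops} yields a system with $d=k^2$.

By (P2), Lemma \ref{lem:lower} applies with $s=(0,0)$, $S_1=\emptyset$ and
$S_2=\{-k,\dots,k-1\}$. Here $\ba=\bb=0$, so $s'$ is regular exactly when $s_1'\ge|s_2'|$. For
such $s'$ we get $n(s')\ge s_1'+2k-|s_2'|\ge2k$. As $n(0,0)=2k$, we conclude that $\nC=2k$.
\end{proof}

Propositions \ref{prop:lag} and \ref{prop:jac} complete the proof of Theorem
\ref{thm:main}. The two examples below prove part (iii) of Theorem \ref{thm:conj}.

\begin{example}
For $k=1$ the preceding construction gives, up to a constant factor,
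$\tau=\alpha(1+z)+\beta(1-z)$. This has no zero on $[-1,1]$ for any $\alpha,\beta\in(-1,0)$.
We obtain the $X_1$-Jacobi polynomials of \cite{GKM09}, with $m=1$. Thus, for
$\alpha,\beta\in(-1,0)$ with $\alpha\ne\beta$ and $\alpha+\beta\ne-1$, these polynomials have
$\nC=2$. They are one step away from $T_{\alpha+1,\beta-1}$ and from $T_{\alpha-1,\beta+1}$, but
neither of these operators has an integrable weight.
\end{example}

\begin{example}
Let $\alpha=-\frac5{16}$, $\beta=-\frac34$ and $s=(-1,-1)$, so that $J_s$ has parameters
$(\alpha-2,\beta)$. It has the eigenfunctions
\[ P_2^{(\alpha-2,\beta)}\propto(z-7)(3z+11),\qquad
   (1+z)^{-\beta}P_1^{(\alpha-2,-\beta)}\propto(1+z)^{3/4}(z-7), \]
with eigenvalues $(\sigma+1)^2$ and $\delta^2$. The Wronskian of the two expressions on the
right is $-\frac34(1+z)^{-1/4}(z-7)^3$. In Schr\"odinger form it becomes a multiple of
$(\sin x)^{2\alpha-2}(\cos2x-7)^3$. So Crum's formula gives an intertwiner from $J_s$ to
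$J=\sigma^2-T_\tau$, where $\tau=(z-7)^3$.

By Lemma \ref{lem:ops} this defines an exceptional system with $N=1$ and $\nu_1=2$. In the
reduced gauge it has codimension $m=2$. Apply Lemma \ref{lem:lower} with $S_1=\{1\}$ and
$S_2=\{0\}$. If $s'$ is regular, then $s_1'\ge0$, and $\{1\}\ominus\langle-1,s_1'\rangle$ has at
least two elements. The set $\{0\}\ominus\langle-1,s_2'\rangle$ is never empty. Hence
$\nC\ge3$, and part (i) of Theorem \ref{thm:conj} gives $\nC=3$.
\end{example}

\begin{thebibliography}{99}

\bibitem{Adler} V.~E. Adler, \emph{A modification of Crum's method}, Theoret. Math.
Phys. \textbf{101} (1994), 1381--1386.

\bibitem{BC} Yu. Berest and O. Chalykh, \emph{Deformed Calogero--Moser operators and
ideals of rational Cherednik algebras}, Comm. Math. Phys. \textbf{400} (2023);
arXiv:2002.08691.

\bibitem{BW} Yu. Berest and G. Wilson, \emph{Automorphisms and ideals of the Weyl
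algebra}, Math. Ann. \textbf{318} (2000), 127--147.

\bibitem{Bochner} S. Bochner, \emph{\"Uber Sturm-Liouvillesche Polynomsysteme}, Math.
Z. \textbf{29} (1929), 730--736.

\bibitem{Bonneux} N. Bonneux, \emph{Exceptional Jacobi polynomials}, J. Approx. Theory
\textbf{239} (2019), 72--112.

\bibitem{BK} N. Bonneux and A.~B.~J. Kuijlaars, \emph{Exceptional Laguerre
polynomials}, Stud. Appl. Math. \textbf{141} (2018), 547--595.

\bibitem{Crum} M.~M. Crum, \emph{Associated Sturm-Liouville systems}, Quart. J. Math.
Oxford (2) \textbf{6} (1955), 121--127.

\bibitem{DG} J.~J. Duistermaat and F.~A. Gr\"unbaum, \emph{Differential equations in
the spectral parameter}, Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{Duran14} A.~J. Dur\'an, \emph{Exceptional Charlier and Hermite orthogonal
polynomials}, J. Approx. Theory \textbf{182} (2014), 29--58.

\bibitem{Duran22} A.~J. Dur\'an, \emph{Exceptional Hahn and Jacobi polynomials with an
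arbitrary number of continuous parameters}, arXiv:2104.01354.

\bibitem{GFGM} M.~\'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson, \emph{A Bochner
type characterization theorem for exceptional orthogonal polynomials}, J. Math. Anal.
Appl. \textbf{472} (2019), 584--626; arXiv:1603.04358.

\bibitem{GFGM21} M.~\'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson,
\emph{Exceptional Legendre polynomials and confluent Darboux transformations}, SIGMA
\textbf{17} (2021), 016.

\bibitem{GFGM24} M.~\'A. Garc\'ia-Ferrero, D. G\'omez-Ullate and R. Milson,
\emph{Classification of exceptional Jacobi polynomials}, arXiv:2409.02656.

\bibitem{GGM14} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Rational extensions
of the quantum harmonic oscillator and exceptional Hermite polynomials}, J. Phys. A
\textbf{47} (2014), 015203.

\bibitem{GGM18} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Durfee rectangles and
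pseudo-Wronskian equivalences for Hermite polynomials}, Stud. Appl. Math. \textbf{141}
(2018), 596--625; arXiv:1612.05514.

\bibitem{GGM18b} D. G\'omez-Ullate, Y. Grandati and R. Milson, \emph{Shape invariance and
equivalence relations for pseudo-Wronskians of Laguerre and Jacobi polynomials}, J.
Phys. A \textbf{51} (2018), 345201; arXiv:1802.05460.

\bibitem{GKM09} D. G\'omez-Ullate, N. Kamran and R. Milson, \emph{An extended class of
orthogonal polynomials defined by a Sturm-Liouville problem}, J. Math. Anal. Appl.
\textbf{359} (2009), 352--367.

\bibitem{GKM13} D. G\'omez-Ullate, N. Kamran and R. Milson, \emph{A conjecture on
exceptional orthogonal polynomials}, Found. Comput. Math. \textbf{13} (2013), 615--666;
arXiv:1203.6857.

\bibitem{Oblomkov} A.~A. Oblomkov, \emph{Monodromy-free Schr\"odinger operators with
quadratically increasing potentials}, Theoret. Math. Phys. \textbf{121} (1999),
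1574--1584.

\bibitem{Odake14} S. Odake, \emph{Equivalences of the multi-indexed orthogonal
polynomials}, J. Math. Phys. \textbf{55} (2014), 013502.

\bibitem{OS09} S. Odake and R. Sasaki, \emph{Infinitely many shape invariant potentials
and new orthogonal polynomials}, Phys. Lett. B \textbf{679} (2009), 414--417.

\bibitem{OS11} S. Odake and R. Sasaki, \emph{Exactly solvable quantum mechanics and
infinite families of multi-indexed orthogonal polynomials}, Phys. Lett. B \textbf{702}
(2011), 164--170.

\bibitem{Quesne} C. Quesne, \emph{Exceptional orthogonal polynomials, exactly solvable
potentials and supersymmetry}, J. Phys. A \textbf{41} (2008), 392001.

\bibitem{Takemura} K. Takemura, \emph{Multi-indexed Jacobi polynomials and Maya
diagrams}, J. Math. Phys. \textbf{55} (2014), 113501.

\end{thebibliography}

\end{document}
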